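\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\def\RR{{\mathbf R}}
\def\ep{\varepsilon}
\def\HH{{\mathcal H}}
\def\QQ{{\mathcal Q}}
\def\NN{{\mathcal N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Boundary blow-up in rough domains]{Boundary blow-up in rough domains: perimeter, dimension and uniform rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on $\partial\Omega$ for the large solutions of $\Delta u+au=b(x)f(u)$ to blow up at the classical one-dimensional rate. Under mild non-degeneracy assumptions on $\Omega\subset\RR^N$, the rate holds uniformly if and only if $\Omega$ is asymptotically flat, in the mean if and only if $\partial\Omega$ has upper Minkowski dimension $N-1$, and outside Carleson sets if and only if $\partial\Omega$ is uniformly rectifiable. We also find the size of the remainder. If the complement of $\Omega$ has positive density, then a square integral of $|\nabla u|^2/(2bF(u))-1$, where $F'=f$, is comparable at every scale to the inner Minkowski content of $\partial\Omega$. In particular, it converges if and only if $\Omega$ has finite perimeter.
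\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\RR^N$ $(N\ge2)$ be a bounded domain, with no smoothness imposed on its boundary, and set $d(x)=\dist(x,\RR^N\setminus\Omega)$. We are concerned with the logistic equation
\begin{equation}\label{eq}
\Delta u+au=b(x)f(u)\qquad\text{in }\Omega,
\end{equation}
where $a\in\RR$ and $b$, $f$ are continuous. The function $f$ is positive near infinity, and a primitive $F$ of $f$ satisfies the Keller--Osserman condition \cite{ke,os}
\[
\psi(u):=\int_u^\infty\frac{ds}{\sqrt{2F(s)}}<\infty\qquad\text{for large }u.
\]
A \emph{large solution} is a solution $u\in C^2(\Omega)$ which tends to $\infty$ as $d(x)\to0$.

Near a smooth boundary, a large solution follows the profile of an ordinary differential equation. We consider two forms of this law. The first concerns $u$ itself and allows $b$ to vanish on $\partial\Omega$.
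\begin{enumerate}
\item[$(H_1)$] $f$ is regularly varying at infinity with index $\rho+1>1$, and $b(x)/k^2(d(x))\to1$ as $d(x)\to0$. Here $k\in C^1(0,\nu)$ is positive and non-decreasing, and $K(t)=\int_0^tk$ satisfies $(K/k)'\to\ell_1\in(0,1]$ as $t\searrow0$.
\end{enumerate}
Define $h$ by $\psi(h(t))=K(t)$ and put $\xi_0=[(2+\ell_1\rho)/(2+\rho)]^{1/\rho}$. Using Karamata's theory, C\^{\i}rstea and R\u adulescu \cite{cr} proved that, in smooth domains,
\begin{equation}\label{law1}
\mathcal R:=\frac{u}{\xi_0h(d)}-1\to0\qquad\text{as }d\to0 .
\end{equation}
This extends the formula of Loewner and Nirenberg \cite{ln} for $f(u)=u^{(N+2)/(N-2)}$.

The second form concerns the gradient.
\begin{enumerate}
\item[$(H_2)$] $b\in C^{0,1/2}(\overline\Omega)$, $b>0$ on $\partial\Omega$, and $\kappa_f:=f\psi/\sqrt{2F}$ satisfies
\[1\le\liminf_{u\to\infty}\kappa_f(u)\le\limsup_{u\to\infty}\kappa_f(u)<\infty.\]
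\end{enumerate}
The condition on $f$ holds for the nonlinearities in $(H_1)$, for which $\kappa_f\to1+2/\rho$, and for $e^u$. The law now reads
\begin{equation}\label{law2}
\QQ:=\frac{|\nabla u|^2}{2b(x)F(u)}-1\to0\qquad\text{as }d\to0 .
\end{equation}
For $\Delta u=f(u)$ in smooth domains it goes back to Bandle and Marcus \cite{bm1}. Kim \cite{kim} recently obtained it in $C^{1,1}$ domains, assuming that $f$ is non-decreasing and $\kappa_f$ is bounded at infinity.

We define $\mathcal R$ and $\QQ$ by these formulas in a thin neighborhood of $\partial\Omega$, and as zero elsewhere. The exceptions are the \emph{model equations} $\Delta u=u^p$ ($u>0$, $p>1$) and $\Delta u=e^u$. For these we take $F=u^{p+1}/(p+1)$ and $F=e^u$, and define $\QQ$ by \eqref{law2} in the whole of $\Omega$.

The influence of the geometry on the blow-up rate has long been studied. In smooth domains the second term of the expansion involves the mean curvature \cite{bm2,dpl}. Two-term expansions governed by $f$ and $b$ are found in \cite{cr}. At corners the constant in \eqref{law1} is replaced by a function on the tangent cone; see Marcus and V\'eron \cite{mv} and Han and Shen \cite{hs}. These results start from a regularity assumption on $\partial\Omega$ and derive an asymptotic formula. Our aim is to decide for which boundaries \eqref{law1} and \eqref{law2} are true, and to find the size of the remainder when no curvature is available.

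We use the following conditions, in which $c_0>0$ is fixed, $x_0\in\partial\Omega$ is arbitrary, and $\HH^{N-1}_\infty$ is the Hausdorff content:
\begin{enumerate}
\item[$(T)$] $\HH^{N-1}_\infty(B(x_0,r)\setminus\Omega)\ge c_0r^{N-1}$ for all $r>0$;
\item[$(E)$] $|B(x_0,r)\setminus\Omega|\ge c_0r^N$ for all $r>0$;
\item[$(C)$] $\Omega\cap B(x_0,r)$ contains a ball of radius $c_0r$ for $0<r<\diam\Omega$.
\end{enumerate}
Condition $(E)$ implies $(T)$, with another constant. All three hold in the von Koch snowflake domain. Under $(T)$ every boundary point is Wiener regular, so the model equations have large solutions.

The boundary is \emph{Ahlfors regular} if $\HH^{N-1}(\partial\Omega\cap B(x_0,r))$ is comparable to $r^{N-1}$ for $r<\diam\Omega$. It is \emph{uniformly rectifiable} \cite{ds} if, in addition, a fixed proportion of each set $\partial\Omega\cap B(x_0,r)$ lies in the image of an $(N-1)$-dimensional ball of radius $r$ under a map with uniformly bounded Lipschitz constant.

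\begin{definition}
A point $x\in\Omega$ is \emph{$\ep$-flat} if there is an affine function $\lambda$ with $|\nabla\lambda|=1$ and $\lambda(x)=d(x)$ such that
\[|d-\lambda|\le\ep\,d(x)\qquad\text{in }\{\lambda\ge0\}\cap B(x,d(x)/\ep).\]
The set of points that are not $\ep$-flat is denoted by $\NN_\ep$. We call $\Omega$ \emph{asymptotically flat} if each $\NN_\ep$ stays away from $\partial\Omega$.
\end{definition}

This class contains the $C^1$ domains and the Reifenberg flat domains with vanishing constant, whose perimeter may be infinite. For $t>0$ and $G\ge0$ we set
\[
\Sigma_t=\{t<d<2t\},\qquad M(t)=\frac{|\Sigma_t|}{t},\qquad
\langle G\rangle=\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\frac1{|\Sigma_{2^{-j}}|}\int_{\Sigma_{2^{-j}}}G\,dx,
\]
empty layers being omitted. Thus $M(t)$ is the inner Minkowski content at scale $t$, and $\langle G\rangle$ is the mean of $G$ over all small scales. We say that $G$ is a \emph{Carleson function} if
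\[
\int_{\Omega\cap B(x_0,r)}G\,\frac{dx}{d}\le Cr^{N-1}\qquad\text{for all }x_0\in\partial\Omega,\ r>0 .
\]
A \emph{Carleson set} is a set whose indicator is a Carleson function. The upper Minkowski dimension is denoted by $\overline{\dim}_M$.

The first theorem describes the range of validity of the two laws.

\begin{theorem}\label{t1}
Assume $(T)$ and let $u$ be a large solution of \eqref{eq}. Suppose that either $(H_1)$ holds and $\mathcal G=|\mathcal R|$, or $(H_2)$ holds and $\mathcal G=|\QQ|$.
\begin{enumerate}
\item[(i)] $\mathcal G\to0$ as $d\to0$ if and only if $\Omega$ is asymptotically flat.
\item[(ii)] Let $(E)$ and $(C)$ hold. Then $\langle\mathcal G\rangle=0$ if and only if $\overline{\dim}_M\,\partial\Omega=N-1$.
\item[(iii)] Let $N\ge3$, let $(C)$ hold and let $\partial\Omega$ be Ahlfors regular. Then $\{\mathcal G>\ep\}$ is a Carleson set for every $\ep>0$ if and only if $\partial\Omega$ is uniformly rectifiable.
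\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) contains the blow-up rate of \cite[Theorem 1.1]{cr} for $\ell_1>0$ and identifies the domains in which it persists. We do not treat the weights with $\ell_1=0$, which are also admitted in \cite{cr}, and we do not address uniqueness.
\end{remark}

The central result of the paper measures the remainder in \eqref{law2}. Neither rectifiability nor finite area of $\partial\Omega$ is assumed. We write $\Per$ for De Giorgi's perimeter.

\begin{theorem}\label{t2}
Assume $(H_2)$ and $(E)$, and let $u$ be a large solution of \eqref{eq}. There are constants $C\ge1$ and $C'\ge0$ such that, for all $t>0$,
\begin{equation}\label{main}
C^{-1}M(Ct)-C'\le\int_{\{d>t\}}\QQ^2\,\frac{dx}{d}\le C\,M(t)+C'.
\end{equation}
In particular, $\int_\Omega\QQ^2\,dx/d<\infty$ if and only if $\Omega$ has finite perimeter.

For the model equations, $C'=0$ and $C$ depends only on $N$, $c_0$ and $p$. Moreover,
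\begin{equation}\label{per}
C^{-1}\Per(\Omega)\le\int_\Omega\Big(\frac{|\nabla u|^2}{2F(u)}-1\Big)^2\frac{dx}{d}\le C\Per(\Omega),
\end{equation}
and, if $(C)$ also holds,
\begin{equation}\label{dim}
C^{-1}\langle\QQ^2\rangle\le\overline{\dim}_M\,\partial\Omega-(N-1)\le C\langle\QQ^2\rangle .
\end{equation}
\end{theorem}

The scale-invariant form of the same estimate detects both Ahlfors regularity and uniform rectifiability.

\begin{theorem}\label{t3}
Let $N\ge3$. Assume $(H_2)$, $(C)$ and
\begin{equation}\label{low}
\HH^{N-1}_\infty(\partial\Omega\cap B(x_0,r))\ge c_0r^{N-1}\qquad(x_0\in\partial\Omega,\ 0<r<\diam\Omega).
\end{equation}
Let $u$ be a large solution of \eqref{eq}. Then $\QQ^2$ is a Carleson function if and only if $\partial\Omega$ is Ahlfors regular and uniformly rectifiable.
\end{theorem}

\begin{remark}
We know of no earlier results of this kind for large solutions, even for the Loewner--Nirenberg problem. The closest ones belong to function theory and linear potential theory. Bishop and Jones \cite{bj} related the length of a quasicircle to a square integral of the Schwarzian derivative of the Riemann map. Azzam \cite{az} compared the fluctuation of Green's function with sums of $\beta$-numbers. Uniform rectifiability has been characterized through regularized distances by David, Engelstein and Mayboroda \cite{dem}, and through Green's function by David and Mayboroda \cite{dm}. From the last two papers we borrow the ideas of comparing a solution with a smooth distance and of deriving weak estimates by compactness.
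\end{remark}

The lower bound in \eqref{main} comes from Bochner's formula. For the upper bound, a Rellich multiplier shows that the transformed solution satisfies the eikonal equation almost as well as any smooth substitute for $d$. A good substitute is then obtained from a heat flow estimate for sets of finite perimeter.

Section~\ref{s2} collects known results and brings \eqref{eq} to a normal form. Flat points are characterized in Section~\ref{s3}, and the square function estimates are established in Section~\ref{s4}. Sections~\ref{s5}--\ref{s7} contain the proofs of Theorems~\ref{t2}, \ref{t3} and \ref{t1}, in this order.

\section{Preliminaries}\label{s2}

Positive constants are denoted by $C$ and $c$, and $X\asymp Y$ means $cY\le X\le CY$. For $x\in\Omega$, $\bar x$ is a nearest point of $\partial\Omega$.

\subsection{Known results}

\begin{proposition}[{\cite[Lemma 2.1 and Proposition 3.1]{cr}}]\label{ph}
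Under $(H_1)$, $k$ is regularly varying at $0$ with index $1/\ell_1-1$, $h$ is of class $C^2$, and, as $t\searrow0$,
\[
\frac{k^2(t)f(\xi_0h(t))}{\xi_0h''(t)}\to1,\qquad
\frac{th''(t)}{h'(t)}\to-1-\frac{2}{\rho\ell_1},\qquad
\frac{th'(t)}{h(t)}\to-\frac2{\rho\ell_1}.
\]
\end{proposition}

The next statement follows from the interior H\"older and gradient bounds of \cite[Chapter 4]{lu} and linear theory.

\begin{proposition}\label{plu}
If $w\in C^2(B_1)$ satisfies $|w|\le\Lambda$ and $|\Delta w|\le\Lambda(1+|\nabla w|^2)$, then $\|w\|_{C^{1,1/2}(B_{1/2})}\le C(N,\Lambda)$.
\end{proposition}

Let $\mu$ be the standard Gaussian measure on $\RR^N$ and $\varphi$ its density. Let $\Phi$ be the one-dimensional normal distribution function, and $I=\Phi'\circ\Phi^{-1}$. Then $I'=-\Phi^{-1}$ and $II''=-1$.

\begin{proposition}[Gaussian isoperimetric inequality; see \cite{bo,bl}]\label{pg}
If $X$ has finite perimeter and reduced boundary $\partial^*X$, then $I(\mu(X))\le\int_{\partial^*X}\varphi\,d\HH^{N-1}$.
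\end{proposition}

Suppose that $\partial\Omega$ is Ahlfors regular, and let $\sigma=\HH^{N-1}|_{\partial\Omega}$. For a ball $B$ of radius $r$ put
\[
\alpha(B)=r^{-N}\inf_{\vartheta,P}\,\sup_\phi\Big|\int\phi\,d\sigma-\vartheta\int_P\phi\,d\HH^{N-1}\Big|,
\]
where $\vartheta\ge0$, $P$ is a hyperplane, and $\phi$ is $1$-Lipschitz and supported in $\overline B$. The following is the continuous form of Tolsa's theorem.

\begin{proposition}[{\cite[Theorem 1.2]{to}}]\label{pto}
If $\partial\Omega$ is uniformly rectifiable, then
\[\int_0^r\int_{B(x_0,r)}\alpha(B(y,s))^2\,d\sigma(y)\,\frac{ds}s\le Cr^{N-1}\qquad(x_0\in\partial\Omega,\ r>0).\]
\end{proposition}

Consider the dyadic cubes $Q$ of $\partial\Omega$, with centers $x_Q$ and side lengths $l_Q$. Given $\Lambda$ and $\ep$, put $B=B(x_Q,\ep^{-2}l_Q)$. Call $Q$ \emph{good} if there is a half-space $H$ such that
\[
H\cap B\cap\partial\Omega=\emptyset,\qquad \dist(\cdot,\partial\Omega)\le\ep l_Q\ \text{ on }\partial H\cap B,\qquad\dist(Q,\partial H)\le\Lambda l_Q .
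\]

\begin{proposition}[{\cite[Proposition 1.17]{hlmn}}]\label{pw}
Let $N\ge3$ and let $\partial\Omega$ be Ahlfors regular. Suppose that, for some $\Lambda$ and every small $\ep$, the cubes that are not good satisfy $\sum_{Q\subset Q_0}\sigma(Q)\le C_\ep\sigma(Q_0)$ for every cube $Q_0$. Then $\partial\Omega$ is uniformly rectifiable.
\end{proposition}

\subsection{Auxiliary results}

Let $n(t)$ be the least number of balls of radius $t$ that cover $\partial\Omega$.

\begin{lemma}[Properties of the layers]\label{lay}
\begin{enumerate}
\item[(i)] $|\{t<d<\Lambda t\}|\le C(N,\Lambda)|\Sigma_t|$ for every $\Lambda\ge2$.
\item[(ii)] $\Per(\Omega)\le\liminf_{t\to0}M(t)$. For each $t$ there is $\tau\in(t,2t)$ with $\Per(\{d>\tau\})\le M(t)$.
\item[(iii)] If $(E)$ holds, then $M(t)\le C\Per(\Omega)$.
\item[(iv)] If $(C)$ holds and $t$ is small, then each ball $B(x_0,Ct)$ with $x_0\in\partial\Omega$ contains a ball of radius $t/2$ lying in $\Sigma_t$. Consequently, $M(t)\asymp t^{N-1}n(t)\asymp M(2t)$.
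\end{enumerate}
In {\rm(iii)} and {\rm(iv)} the constants depend only on $N$ and $c_0$.
\end{lemma}

\begin{proof}
If $d(x)\ge2t$, then any segment from $x$ to $\partial\Omega$ contains a point $y$ with $d(y)=3t/2$, and $B(y,t/2)\subset\Sigma_t$. This gives (iv). It also shows that $|\Sigma_t\cap B(x,(\Lambda+1)t)|\ge ct^N$ when $2t\le d(x)<\Lambda t$. Integrating in $x$, we get (i).

The functions $\min\{1,(d-t)_+/t\}$ tend to $1_\Omega$ and have total variation $M(t)$. Hence (ii) follows from lower semicontinuity and the coarea formula.

If $(E)$ holds and $x\in\Sigma_t$, then $\Omega$ and its complement both occupy a fixed proportion of $B(x,3t)$. By the relative isoperimetric inequality, $\Per(\Omega;B(x,3t))\ge ct^{N-1}$. Integration over $\Sigma_t$ yields (iii).
\end{proof}

\begin{definition}
Let $L\ge1$ and $\gamma\ge0$. We write $(v,g)\in\mathcal S(L,\gamma)$ if $v\in C^2(\Omega)$, $d/L\le v\le Ld$, $|g|\le L$ and
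\begin{equation}\label{nf}
v\Delta v=\kappa\big(|\nabla v|^2-(d/v)^\gamma\big)+g\qquad\text{in }\Omega
\end{equation}
for some measurable $\kappa$ with $1/L\le\kappa\le L$. We always put $q=|\nabla v|^2-1$.
\end{definition}

This class is invariant under translations and under the scaling $v\mapsto v(r\,\cdot)/r$, applied together with the corresponding change of $\Omega$. By Proposition~\ref{plu},
\begin{equation}\label{int}
|\nabla v|+d\,|\Delta v|\le C,\qquad|\nabla v(x)-\nabla v(y)|\le C\Big(\frac{|x-y|}{d(x)}\Big)^{1/2}\quad\text{if }|x-y|<\frac{d(x)}4,
\end{equation}
where $C=C(N,L,\gamma)$.

\begin{proposition}[Normal form]\label{pnf}
Assume $(T)$ and let $u$ be a large solution. In each of the following cases there is a pair $(v,g)\in\mathcal S(L,\gamma)$ with the stated properties.
\begin{enumerate}
\item[(i)] Under $(H_1)$: $\gamma=2/\ell_1-2$, and $g=o(1)$, $\mathcal R=(v/d)^{-2/(\rho\ell_1)}-1+o(1)$ as $d\to0$.
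\item[(ii)] Under $(H_2)$: $\gamma=0$ and $|g|+|\QQ-q|\le Cd^{1/2}$.
\item[(iii)] For the model equations: $\gamma=0$, $g=0$, $\QQ=q$, and $L$ depends only on $N$, $c_0$ and $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step} 1. Near $\partial\Omega$, define $V$ by $u=\xi_0h(V)$ in case (i) and by $V=\psi(u)$ otherwise. Then $V>0$, $V\to0$ as $d\to0$, and
\begin{equation}\label{V}
V\Delta V=\kappa\,(|\nabla V|^2-\mathcal B).
\end{equation}
In case (i), $\kappa=-Vh''(V)/h'(V)$ and, by Proposition~\ref{ph},
\[
\mathcal B=\frac{b\,f(\xi_0h(V))}{\xi_0h''(V)}-\frac{a\,h(V)}{h''(V)}=(1+o(1))\frac{k^2(d)}{k^2(V)}+o(1).
\]
In case (ii), $\kappa=\kappa_f(u)$ and $\mathcal B=b-au/f(u)=b+O(V)$. Indeed, $u/f(u)=Vu/(\kappa\sqrt{2F(u)})$ and $u/\sqrt{2F(u)}\le2\psi(u/2)$.

Thus there is $\Lambda$ with the following property. For each $\theta\in(0,1/2)$ there is $r_0>0$ such that, in $\{d<r_0\}$, the function $V$ is bounded and
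\begin{equation}\label{B}
1-\theta\le\kappa\le\Lambda,\qquad\mathcal B\le\Lambda\ \text{ where }V\ge d,\qquad\mathcal B\ge1/\Lambda\ \text{ where }V\le d.
\end{equation}
In case (iii), $\mathcal B=1$ and $\kappa$ equals $(p+1)/(p-1)$ or $1$, so we may take $r_0=\infty$.

\emph{Step} 2. We show that $V\ge cd$. Let $d(x)<r_0/2$, $r=d(x)/2$ and $w(y)=\ep(r^2-|y-x|^2)/r$, where $0<\ep<1$. Suppose that $V/w$ has minimum $s<1$ in $B(x,r)$. At a minimum point, $V=sw\le d$, $\nabla V=s\nabla w$ and $\Delta V\ge s\Delta w$. Hence
\[
\frac1{2\Lambda}\le\kappa\mathcal B=\kappa|\nabla V|^2-V\Delta V\le(4\Lambda+2N)\ep^2,
\]
which is false for small $\ep$. Therefore $V(x)\ge\ep r$.

\emph{Step} 3. We show that $V\le Cd$. Let $x_0\in\partial\Omega$ and $r<r_0/2$. By $(T)$ and Frostman's lemma, $\overline B(x_0,r)\setminus\Omega$ carries a measure of mass at least $cr^{N-1}$ which gives mass at most $s^{N-1}$ to every ball of radius $s$. Divide its Green potential in $B(x_0,2r)$ by $Cr$. We obtain a function $0\le U\le1$ which is harmonic in $\Omega\cap B(x_0,2r)$, vanishes on $\partial B(x_0,2r)$, and satisfies $U\ge c_1$ in $B(x_0,r)$, where $c_1=c_1(N,c_0)\in(0,1)$.

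Fix $\theta$ so that $2^\theta(1-c_1)<1$. In the set $O=B(x_0,2r)\cap\{V>2r\}$, whose closure lies in $\Omega$, relations \eqref{V} and \eqref{B} give
\[
\Delta V^\theta=\theta V^{\theta-2}\big[(\kappa+\theta-1)|\nabla V|^2-\kappa\mathcal B\big]\ge-\Lambda^2r^{\theta-2}.
\]
Let $S(r)=\sup_{\Omega\cap B(x_0,r)}V^\theta$. By the maximum principle,
\[
V^\theta\le(2r)^\theta+S(2r)(1-U)+\frac{\Lambda^2r^{\theta-2}}{2N}(4r^2-|x-x_0|^2)\qquad\text{in }O .
\]
Hence $S(r)\le(1-c_1)S(2r)+Cr^\theta$, and iteration yields $S(r)\le Cr^\theta$. If $r_0=\infty$, the iteration can be continued indefinitely, so $C$ does not depend on $\sup V$.

\emph{Step} 4. In case (iii) take $v=V$. In case (i) take $v=V$ near $\partial\Omega$. Since $V\asymp d$, Proposition~\ref{ph} and the uniform convergence theorem for regularly varying functions give
\[
\frac{k^2(d)}{k^2(V)}=(d/V)^\gamma+o(1),\qquad\frac{h(V)}{h(d)}=(V/d)^{-2/(\rho\ell_1)}+o(1).
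\]
In case (ii), Proposition~\ref{plu} shows that $\nabla V$ is bounded. Mollifying $b^{-1/2}$ at scale comparable to $d$, we obtain near $\partial\Omega$ a smooth function $b_*$ with
\[|b_*-b^{-1/2}|+d|\nabla b_*|+d^2|\nabla^2b_*|\le Cd^{1/2}.\]
For $v=b_*V$ we then have $q=|\nabla V|^2/b-1+O(d^{1/2})=\QQ+O(d^{1/2})$ and
\[v\Delta v=b_*^2V\Delta V+O(d^{1/2})=\kappa q+O(d^{1/2}).\]
Finally, in cases (i) and (ii), extend $v$ from a smaller neighborhood of $\partial\Omega$ to a positive function in $C^2(\Omega)$. On the remaining compact set put $\kappa=1$ and define $g$ by \eqref{nf}.
\end{proof}

\section{Characterization of the flat points}\label{s3}

For $R>1$, $x\in\Omega$ and $G\ge0$, define
\[
U_R(x)=\{y:\ |y-x|<Rd(x),\ d(y)>d(x)/R\},\qquad A_RG(x)=d(x)^{-N}\int_{U_R(x)}G\,dy .
\]
If $y\in U_R(x)$, then $d(x)/R<d(y)<(R+1)d(x)$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_SA_RG\,\frac{dx}d\le C_R\int_{S_R}G\,\frac{dx}d,\qquad\text{where } S_R=\bigcup_{x\in S}U_R(x).
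\end{equation}
In particular, $A_R$ preserves Carleson functions.

\begin{definition}
A \emph{smooth distance} with constant $L$ is a function $D\in C^2(\Omega)$ such that $d/L\le D\le Ld$ and $|\nabla D|+d|\nabla^2D|\le L$. Its \emph{error} is
\[e=\big||\nabla D|^2-1\big|+d\,|\nabla^2D|.\]
\end{definition}

\begin{proposition}\label{pflat}
For each $\ep>0$ there is $R=R(\ep,N,L,\gamma)$ such that the following holds whenever $(v,g)\in\mathcal S(L,\gamma)$, $x\in\Omega$ and $A_R(g^2)(x)\le1/R$.
\begin{enumerate}
\item[(i)] If $x$ is $1/R$-flat, then $|v/d-1|+|q|\le\ep$ at $x$.
\item[(ii)] If $A_R((v/d-1)^2)(x)\le1/R$, or if $\gamma=0$ and $A_R(q^2)(x)\le1/R$, then $x$ is $\ep$-flat.
\item[(iii)] If $D$ is a smooth distance with constant $L$ and $A_R(e^2)(x)\le1/R$, then $x$ is $\ep$-flat and $|\nabla v-\nabla D|\le\ep$ at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise one of the assertions fails along a sequence $R_j\to\infty$, for some data $\Omega_j$, $v_j$, $g_j$, $x_j$ (and $D_j$). We normalize so that $x_j=0$ and $d_j(0)=1$.

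\emph{Step} 1. Along a subsequence, $d_j$ converges locally uniformly to a function $d$, which is the distance to its own zero set. Let $O$ be the component of $\{d>0\}$ containing $0$. By \eqref{int}, we may assume that $v_j\to v$ and $D_j\to D$ in $C^1_{\rm loc}(O)$, and that $\kappa_j\to\kappa$ weakly$^*$ locally in $O$. Each compact subset of $O$ eventually lies in $U_{R_j}(0)$, so $g_j\to0$ in $L^2_{\rm loc}(O)$. Therefore $d/L\le v\le Ld$, and $v$ satisfies \eqref{int} and \eqref{nf} with $g=0$, the Laplacian being taken in the sense of distributions.

Say that the limit is \emph{flat} if $O=\{\lambda>0\}$ and $d=\lambda$ in $O$, for an affine $\lambda$ with $|\nabla\lambda|=1$. In that case $x_j$ is $\ep$-flat for large $j$.

The limit is flat whenever some affine $\lambda$ with $|\nabla\lambda|=1$ is comparable to $d$ in $O$. Indeed, $\lambda$ then vanishes on $\partial O$. Thus $O$ is both open and closed in $\{\lambda>0\}$, and $d=\dist(\cdot,\partial O)=\lambda$ in $O$.

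\emph{Step} 2. If the limit is flat, then $v=\lambda$. To see this, take $\lambda=x_N$. Let $\mathcal V$ be the set of all $C^1$ functions on $\{x_N>0\}$ with the properties found for $v$ in Step 1, for some $\kappa$ with values in $[1/L,L]$. This set is compact in $C^1_{\rm loc}$ and invariant under scaling and horizontal translations. Let $\mathbf e=(0,\dots,0,1)$, and let $w\in\mathcal V$ maximize $w(\mathbf e)=:m$. By invariance, every element of $\mathcal V$ is at most $mx_N$. Thus $w-mx_N$ has a maximum at $\mathbf e$, where
\[|\nabla w|^2-(x_N/w)^\gamma=m^2-m^{-\gamma}.\]
If $m>1$, then \eqref{nf} gives $\Delta w\ge c>0$ near $\mathbf e$, which is impossible. So $m\le1$. The same argument shows that the minimum of $w(\mathbf e)$ over $\mathcal V$ is at least $1$. Hence $\mathcal V=\{x_N\}$.

\emph{Step} 3. In case (i) the limit is flat, so $v=d=\lambda$ in $O$.

In case (ii) we have either $v=d$, or $\gamma=0$ and $|\nabla v|=1$. A distance function has unit gradient where it is positive and differentiable. In both cases, therefore, $|\nabla v|=1$ and \eqref{nf} gives $\Delta v=0$. Then $2|\nabla^2v|^2=\Delta|\nabla v|^2=0$, so $v$ is affine and the limit is flat.

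In case (iii), $\nabla^2D=0$ and $|\nabla D|=1$. The limit is flat with $\lambda=D$, and $v=D$ by Step 2.

In each case the assertion holds for large $j$, a contradiction.
\end{proof}

\begin{lemma}\label{lur}
Let $N\ge3$, let $(C)$ hold and let $\partial\Omega$ be Ahlfors regular. If every $\NN_\eta$ is a Carleson set, then $\partial\Omega$ is uniformly rectifiable.
\end{lemma}

\begin{proof}
By $(C)$, each cube $Q$ has an associated ball $B_Q\subset\Omega\cap B(x_Q,Cl_Q)$ of radius $cl_Q$ on which $d\asymp l_Q$. These balls have bounded overlap. Given $\ep$, let $\eta$ be much smaller than $\ep^2$.

Suppose that $B_Q$ contains an $\eta$-flat point $x$, with affine function $\lambda$, and let $H=\{\lambda>2\eta d(x)\}$. In $B(x,d(x)/\eta)$ we have $d>0$ on $\overline H$ and $d\le3\eta d(x)$ on $\partial H$. Also $\dist(x,\partial H)\le d(x)$. Thus $Q$ is good, with $\Lambda$ independent of $\ep$.

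For all other cubes, $B_Q\subset\NN_\eta$ and $\sigma(Q)\le C\int_{B_Q}dx/d$. Hence they satisfy the packing condition of Proposition~\ref{pw}.
\end{proof}

\section{Square function estimates}\label{s4}

\subsection{Estimates for the normal form}

In this subsection $(v,g)\in\mathcal S(L,0)$, so that
\begin{equation}\label{nf0}
v\Delta v=\kappa q+g .
\end{equation}
Constants depend only on $N$ and $L$.

\begin{lemma}\label{llow}
If $\chi\in C_c^\infty(\RR^N)$ and $0\le\chi\le1$, then, for all $t>0$,
\[
\frac1t\int_{\Sigma_t}\chi\,dx\le C\int_{\{d>ct\}}\chi\,(q^2+g^2)\frac{dx}d+CZ,\qquad Z:=\int_\Omega(|\nabla\chi|+d|\Delta\chi|)\,dx .
\]
\end{lemma}

\begin{proof}
Bochner's formula $\frac12\Delta q=|\nabla^2v|^2+\nabla v\cdot\nabla\Delta v$ gives, for $W\in C^2_c(\Omega)$,
\[
\int W|\nabla^2v|^2=\int W(\Delta v)^2+\int\Delta v\,\nabla W\cdot\nabla v+\frac12\int q\,\Delta W .
\]
By approximation, this holds for $v\in C^2$.

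Fix $\varrho\in C_c^\infty(1/(2L),4L)$ which is non-negative, positive on $[1/L,2L]$, and has integral $1$. Let $\omega$ vanish near $0$ and satisfy $\omega''(s)=\varrho(s/t)/t$. Then $0\le\omega\le s$, $0\le\omega'\le1$ and $0\le\omega''\le C/s$. Take $W=\chi\,\omega(v)$. By \eqref{int}, all terms containing derivatives of $\chi$ are $O(Z)$. Moreover,
\[\int\chi\,\omega'(v)\Delta v=-\int\chi\,\omega''(v)|\nabla v|^2+O(Z).\]
Writing $|\nabla v|^2=1+q$, we arrive at
\begin{equation}\label{boch}
\int\chi\,\omega|\nabla^2v|^2+\int\chi\,\omega''(1+q)\Big(1-\frac q2\Big)=\int\chi\Big(\omega(\Delta v)^2+\frac32\,\omega'q\Delta v\Big)+O(Z).
\end{equation}
Now $(1+q)(1-q/2)\ge\frac12-q^2$, and $|\Delta v|\le C(|q|+|g|)/d$ by \eqref{nf0}. Since $\omega''(v)\ge c/t$ in $\Sigma_t$ and $\omega(v)$ vanishes where $d\le t/(2L^2)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lup}
Let $D$ be a smooth distance with constant $L$. There is $R=R(N,L)$ such that, for every Lipschitz function $0\le\zeta\le1$ with compact support $S\subset\Omega$,
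\[
\int\zeta\,q^2\,\frac{dx}d\le C\int|\nabla\zeta|\,dx+C\int_{S_R}(e^2+g^2)\frac{dx}d .
\]
\end{lemma}

\begin{proof}
Put $w=v-D$ and $w'=\nabla D\cdot\nabla w$. The functions $w/d$, $\nabla w$ and $e$ are bounded. Since $q=2w'+|\nabla w|^2+|\nabla D|^2-1$, equation \eqref{nf0} becomes
\begin{equation}\label{w}
\Delta w=\frac{2\kappa}v\,w'+\mathcal T,\qquad|\mathcal T|\le\frac Cd\,(|\nabla w|^2+e+|g|).
\end{equation}
Set
\[
Y=\int|\nabla\zeta|+\int\frac\zeta d\Big(|\nabla w|^3+(e+|g|)|\nabla w|+e^2+g^2\Big).
\]
We integrate three divergence identities against $\zeta$. In each of them the vector field is bounded, so its divergence contributes at most $C\int|\nabla\zeta|$.

\emph{Step} 1. Rellich's identity reads
\[
\dv\Big(w'\nabla w-\frac12|\nabla w|^2\nabla D\Big)=w'\Delta w+\nabla^2D(\nabla w,\nabla w)-\frac12|\nabla w|^2\Delta D .
\]
The last two terms are bounded by $Ce|\nabla w|/d$. Inserting \eqref{w} and using $\kappa\ge1/L$, we obtain
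\begin{equation}\label{st1}
\int\zeta\,\frac{w'^2}d\le CY .
\end{equation}

\emph{Step} 2. We have
\[
\dv\Big(\frac{w^2}{D^2}\nabla D\Big)=-\frac{2w^2}{D^3}+\frac{2ww'}{D^2}+\frac{w^2}{D^3}\Big(D\Delta D-2(|\nabla D|^2-1)\Big).
\]
The last term is bounded by $Ce|w|/d^2$. Young's inequality and \eqref{st1} yield
\begin{equation}\label{st2}
\int\zeta\,\frac{w^2}{d^3}\le CY .
\end{equation}

\emph{Step} 3. Finally,
\[
\dv\Big(\frac wD\nabla w\Big)=\frac{|\nabla w|^2}D+\frac{w\Delta w}D-\frac{ww'}{D^2}.
\]
By \eqref{w}, the last two terms are bounded by $Cw^2/d^3+C(w'^2+|\nabla w|^4+e^2+g^2)/d$. As $|\nabla w|^4\le C|\nabla w|^3$, we infer from \eqref{st1} and \eqref{st2} that
\begin{equation}\label{st3}
\int\zeta\,\frac{|\nabla w|^2}d\le CY .
\end{equation}

\emph{Step} 4. Let $R$ correspond to $\ep$ in Proposition~\ref{pflat}. By part (iii) of that proposition, $A_R(e^2+g^2)>1/R$ wherever $|\nabla w|>\ep$. Hence
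\[|\nabla w|^3\le\ep|\nabla w|^2+CR\,A_R(e^2+g^2).\]
Also, $(e+|g|)|\nabla w|\le\ep|\nabla w|^2+(e^2+g^2)/\ep$. The constant in \eqref{st3} does not depend on $\ep$, so for small $\ep$ the terms $\ep|\nabla w|^2$ can be absorbed into its left-hand side. We conclude by \eqref{fub} and the bound $|q|\le C|\nabla w|+e$.
\end{proof}

\subsection{Construction of smooth distances}

The next lemma is purely geometric. Its proof adapts the semigroup method of Bakry and Ledoux \cite{bl}. The barycenter deficit that appears in it is familiar from work on Gaussian stability, such as \cite{el}.

\begin{lemma}\label{lheat}
Let $X\subset\RR^N$ be a bounded set of finite perimeter, and let
\[\beta_X(x,t)=t^{-N}\inf_H|B(x,t)\cap(X\triangle H)|,\]
the infimum being taken over all half-spaces. Then
\[
\int_0^\infty\int_{\RR^N}\beta_X(x,t)^2\,dx\,\frac{dt}{t^2}\le C(N)\Per(X).
\]
\end{lemma}

\begin{proof}
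We may assume $|X|>0$. Put $X_{x,t}=(X-x)/t$ and $m(x,t)=\mu(X_{x,t})\in(0,1)$. Then
\[\partial_tm=t\Delta m,\qquad t\nabla m=\int_{X_{x,t}}y\,d\mu(y).\]
For fixed $(x,t)$, choose a unit vector $\mathbf n$ with $\nabla m=|\nabla m|\mathbf n$. Choose $s$ so that $H=\{y\cdot\mathbf n>s\}$ has Gaussian measure $m$. Since $\int_Hy\cdot\mathbf n\,d\mu=I(m)$,
\[
\Gamma:=I(m)-t|\nabla m|=\int(1_H-1_{X_{x,t}})(y\cdot\mathbf n-s)\,d\mu=\int_{X_{x,t}\triangle H}|y\cdot\mathbf n-s|\,d\mu\ge0 .
\]
The slab $\{|y\cdot\mathbf n-s|<r\}$ has measure at most $r$. Hence $\mu(X_{x,t}\triangle H)\le r+\Gamma/r$ for all $r>0$, and so $\beta_X^2\le C\Gamma$.

Now let $J(t)=t^{-1}\int I(m)\,dx\ge0$. Proposition~\ref{pg} gives
\[I(m(x,t))\le t^{1-N}\int_{\partial^*X}\varphi\Big(\frac{y-x}t\Big)\,d\HH^{N-1}(y),\]
so $J(t)\le\Per(X)$. Locally uniformly in $t$, the function $m$ and its derivatives have Gaussian decay in $x$, while $|I'(m)|\le C(1+|x|)$. We may therefore differentiate under the integral sign and integrate by parts. Using $II''=-1$, we find
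\[
-J'(t)=\frac1{t^2}\int I(m)\,dx-\int I'(m)\Delta m\,dx=\frac1{t^2}\int\frac{I(m)^2-t^2|\nabla m|^2}{I(m)}\,dx\ge\frac1{t^2}\int\Gamma\,dx .
\]
Integration in $t$ completes the proof.
\end{proof}

\begin{lemma}\label{lD}
\begin{enumerate}
\item[(i)] Assume $(E)$. For each $\tau>0$ there is a smooth distance with constant $L(N)$ such that
\[\int_{\{d>4\tau\}}e^2\,\frac{dx}d\le C(N,c_0)\Per(\{d>\tau\}).\]
\item[(ii)] If $\partial\Omega$ is uniformly rectifiable, there is a smooth distance for which $e^2$ is a Carleson function.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\in C^\infty(\Omega)$ be a regularized distance \cite[Chapter VI]{st}, so that $4d\le\delta\le C_1d$ and $|\nabla\delta|+d|\nabla^2\delta|\le C$, with dimensional constants. Let $\eta\in C^\infty(\RR^N)$ be radial, positive in the unit ball, zero outside it, and of integral $1$. Put
\[B_x=B(x,\delta(x)),\qquad\eta_x(y)=\eta\Big(\frac{x-y}{\delta(x)}\Big),\qquad\mathcal J=\Big[\frac1{4C_1},\frac34\Big].\]
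Note that $s/\delta$ is interior to $\mathcal J$ whenever $d/2\le s\le2d$. In the estimates at a point $x$ below, $d$ and $\delta$ stand for $d(x)$ and $\delta(x)$.

(i). For a measurable set $X$ let $m_X(x)=\delta^{-N}\int_X\eta_x\,dy$. If $H=\{\lambda>0\}$ with $\lambda$ affine and $|\nabla\lambda|=1$, then $m_H=\Theta(\lambda/\delta)$. Here $\Theta$ is a fixed smooth function with $\Theta'>0$ on $(-1,1)$. Choose a smooth positive $\Psi$ on $[0,1]$ with $\Psi(\Theta(s))=s$ for $s\in\mathcal J$. For $X=\{d>\tau\}$ define
\[D=\delta\,\Psi(m_X).\]
This is a smooth distance with a dimensional constant.

Let $d(x)>4\tau$, let $H=\{\lambda>0\}$ be any half-space, and put $\beta=\delta^{-N}|B_x\cap(X\triangle H)|$. We claim that $e(x)\le C\beta$. Since $e$ is bounded, we may assume that $\beta$ is small. As $B(x,3d/4)\subset X$, this forces $\lambda(x)\ge d/2$. By $(E)$, $|B(\bar x,d)\setminus X|\ge c_0d^N$, and this forces $\lambda(x)\le2d$. Therefore $\delta\,\Psi(m_H)=\lambda$ near $x$. On the other hand, differentiating the kernel gives
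\[|\nabla^j(m_X-m_H)(x)|\le C\beta d^{-j}\qquad(j=0,1,2).\]
Hence $|\nabla(D-\lambda)|+d|\nabla^2(D-\lambda)|\le C\beta$ at $x$, which proves the claim.

It follows that $e(x)\le C\beta_X(x,t)$ for all $t\in[C_1d,2C_1d]$. We square, integrate against $dx\,dt/t^2$, and apply Lemma~\ref{lheat}.

(ii). For a measure $\varsigma$ put
\[
m_\varsigma=(m^0_\varsigma,m^1_\varsigma),\qquad m^0_\varsigma(x)=\delta^{1-N}\int\eta_x\,d\varsigma,\qquad m^1_\varsigma(x)=\delta^{-N}\int(x-y)\eta_x(y)\,d\varsigma(y).
\]
Then $|m^1_\varsigma|\le m^0_\varsigma$, and $m^0_\sigma\asymp1$ by Ahlfors regularity. Choose a smooth positive $\Psi$ on $[0,1]$, constant near $0$, with $\Psi(s)=s$ on $\mathcal J$. Then
\[D=\delta\,\Psi(|m^1_\sigma|/m^0_\sigma)\]
is a smooth distance.

Fix $x$, and let $\varsigma=\vartheta\HH^{N-1}|_P$ satisfy $|\int\phi\,d(\sigma-\varsigma)|\le\alpha\delta^N$ for all $1$-Lipschitz $\phi$ supported in $\overline{B_x}$. We claim that $e(x)\le C\alpha$, and again we may assume that $\alpha$ is small. The test function $(d-|y-\bar x|)_+$ shows that $\vartheta\ge c$ and $\dist(x,P)\le2d$. The test function $(d-|y-x|)_+$, which vanishes on $\partial\Omega$, then shows that $\dist(x,P)\ge d/2$. Since $\eta$ is radial, $|m^1_\varsigma|/m^0_\varsigma=\dist(\cdot,P)/\delta$ near $x$. Thus the formula defining $D$, applied to $\varsigma$, returns near $x$ an affine function with unit gradient. Testing with the derivatives of the kernels, we get $|\nabla^j(m_\sigma-m_\varsigma)(x)|\le C\alpha d^{-j}$ for $j\le2$. The claim follows as before.

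Consequently $e(x)\le C\alpha(B_x)\le C\alpha(B(y,s))$ for all $y\in\partial\Omega\cap B(x,2d)$ and $s\in[2C_1d,4C_1d]$. Averaging over $(y,s)$ and using Fubini's theorem, we obtain
\[
\int_{\Omega\cap B(x_0,r)}e^2\,\frac{dx}d\le C\int_0^{Cr}\int_{B(x_0,Cr)}\alpha(B(y,s))^2\,d\sigma(y)\frac{ds}s .
\]
Proposition~\ref{pto} concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s5}

Let $(v,g)\in\mathcal S(L,0)$ be given by Proposition~\ref{pnf}, with $L$ at least as large as the constant in Lemma~\ref{lD}(i). Put $\mathcal E(t)=\int_{\{d>t\}}q^2\,dx/d$. The functions $g^2/d$ and $(\QQ-q)^2/d$ are bounded, and they vanish for the model equations. It is therefore enough to prove \eqref{main} for $\mathcal E(t)$.

\emph{Step} 1. Lemma~\ref{llow}, with $\chi=1$ near $\overline\Omega$, gives $M(s)\le C\mathcal E(cs)+C'$ for all $s>0$. Since $\mathcal E$ is non-increasing, the lower bound in \eqref{main} follows.

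\emph{Step} 2. Fix $t>0$. Choose $\tau\in(t,2t)$ as in Lemma~\ref{lay}(ii), and let $D$ be given by Lemma~\ref{lD}(i). Let $R$ be the constant of Lemma~\ref{lup}, and put
\[s=8Rt,\qquad\zeta=\min\{1,(d-s)_+/s\}.\]
If $S$ is the support of $\zeta$, then $S_R\subset\{d>8t\}\subset\{d>4\tau\}$. Hence
\[
\mathcal E(2s)\le CM(s)+C\Per(\{d>\tau\})+C'\le CM(s)+CM(t)+C'.
\]
By Lemma~\ref{lay}(i), $M(s)\le CM(t)$. Since $q$ is bounded, the same lemma gives $\mathcal E(t)-\mathcal E(2s)\le CM(t)$. This proves the upper bound in \eqref{main}.

Letting $t\searrow0$ and using Lemma~\ref{lay}(ii) and (iii), we obtain \eqref{per} and the criterion for finite perimeter.

\emph{Step} 3. Consider a model equation and assume $(C)$. By \eqref{main} and Lemma~\ref{lay}(iv), for small $t$,
\begin{equation}\label{EM}
\mathcal E(t)\asymp M(t)\asymp t^{N-1}n(t)\asymp\mathcal E(2t).
\end{equation}
Let $\mathcal E_j=\mathcal E(2^{-j})$ and let $a_j$ be the average of $q^2$ over $\Sigma_{2^{-j}}$. The level sets of $d$ in $\Omega$ are null sets. Hence, for large $j$,
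\[\mathcal E_j-\mathcal E_{j-1}\asymp a_jM(2^{-j})\asymp a_j\mathcal E_{j-1}.\]
Since the $a_j$ are uniformly bounded, $\log_2(\mathcal E_j/\mathcal E_{j-1})\asymp a_j$. Summation gives
\[\limsup_{j\to\infty}\frac{\log_2\mathcal E_j}j\asymp\langle q^2\rangle,\]
with constants depending only on $N$, $c_0$ and $p$. By \eqref{EM}, the left-hand side equals $\overline{\dim}_M\,\partial\Omega-(N-1)$. This proves \eqref{dim}.\qed

\begin{remark}
For a model equation in a smooth domain, letting $t\to0$ in \eqref{boch} gives the identity
\[\Per(\Omega)=\kappa\Big(\kappa+\frac32\Big)\int_\Omega\frac{q^2}v\,dx-\int_\Omega v|\nabla^2v|^2\,dx .\]
It can be checked directly for $v=(1-|x|^2)/2$ and $\kappa=N/2$ in the unit ball.
\end{remark}

\begin{remark}
Condition $(E)$ cannot be weakened to $(T)$ in Theorem~\ref{t2}. Let $\Omega$ be a disc with the four-corner Cantor set removed. It satisfies $(T)$ and has finite perimeter. For small $\ep$, all points near the Cantor set belong to $\NN_\ep$, and so $\int_{\NN_\ep}dx/d=\infty$. By Proposition~\ref{pflat}(ii) and \eqref{fub}, $\int_\Omega\QQ^2\,dx/d=\infty$.
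\end{remark}

\section{Proof of Theorem~\ref{t3}}\label{s6}

Since $\Omega$ is bounded, \eqref{low} implies $(T)$, with another constant. It also gives the lower Ahlfors bound. Let $(v,g)$ be as in Proposition~\ref{pnf}(ii). Then $g^2$ and $(\QQ-q)^2$ are Carleson functions, so we may replace $\QQ$ by $q$. For $x_0\in\partial\Omega$ and $r<\diam\Omega$, let $\chi$ be a standard cut-off function, equal to $1$ in $B(x_0,2r)$ and supported in $B(x_0,3r)$.

\emph{Step} 1. Suppose that $q^2$ is a Carleson function. By Lemma~\ref{llow},
\[|\Sigma_t\cap B(x_0,2r)|\le Ctr^{N-1}\qquad\text{for all }t>0 .\]
In view of Lemma~\ref{lay}(iv), for small $t$ a $t$-separated subset of $\partial\Omega\cap B(x_0,r)$ has at most $C(r/t)^{N-1}$ points. Hence $\HH^{N-1}(\partial\Omega\cap B(x_0,r))\le Cr^{N-1}$, and $\partial\Omega$ is Ahlfors regular.

By Proposition~\ref{pflat}(ii), for each $\ep$ there is $R$ with $1_{\NN_\ep}\le R\,A_R(q^2+g^2)$. Thus $\NN_\ep$ is a Carleson set, and Lemma~\ref{lur} shows that $\partial\Omega$ is uniformly rectifiable.

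\emph{Step} 2. Conversely, let $\partial\Omega$ be uniformly rectifiable and take $D$ from Lemma~\ref{lD}(ii). For $t<r$ put $\zeta=\chi\min\{1,(d-t)_+/t\}$. Ahlfors regularity gives $|\Sigma_t\cap B(x_0,3r)|\le Ctr^{N-1}$, so $\int|\nabla\zeta|\le Cr^{N-1}$. By Lemma~\ref{lup},
\[
\int_{B(x_0,2r)\cap\{d>2t\}}q^2\,\frac{dx}d\le Cr^{N-1}+C\int_{\Omega\cap B(x_0,Cr)}(e^2+g^2)\frac{dx}d\le Cr^{N-1}.
\]
It remains to let $t\searrow0$.\qed

\section{Proof of Theorem~\ref{t1}}\label{s7}

We treat the three parts together. Call a measurable set $S\subset\Omega$ \emph{negligible} if it stays away from $\partial\Omega$ in part (i), if $\langle1_S\rangle=0$ in part (ii), and if it is a Carleson set in part (iii). Subsets and finite unions of negligible sets are negligible.

Call a bounded function $G\ge0$ \emph{small} if $\{G>\ep\}$ is negligible for every $\ep>0$. Bounded functions tending to $0$ at $\partial\Omega$ are small in all three senses. In each part, the stated condition on $\mathcal G$ means exactly that $\mathcal G$ is small.

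\emph{Step} 1. If $G$ is small, then so is $A_RG$.

Since $A_RG\le C_R\ep+\|G\|_\infty A_R1_{\{G>\ep\}}$ for every $\ep$, it suffices to consider $G=1_S$ with $S$ negligible. In part (i), $A_R1_S$ vanishes near $\partial\Omega$. In part (iii), it is a Carleson function, and Chebyshev's inequality applies. In part (ii), we apply \eqref{fub} to a single layer $\Sigma_{2^{-j}}$. Up to a null set, the enlarged set lies in a bounded number of neighboring layers, whose volumes are comparable by Lemma~\ref{lay}(iv). Hence $\langle A_R1_S\rangle\le C_R\langle1_S\rangle=0$.

\emph{Step} 2. $\mathcal G$ is small if and only if every $\NN_\ep$ is negligible.

Let $(v,g)$ be given by Proposition~\ref{pnf}. Put $G=|v/d-1|$ under $(H_1)$ and $G=|q|$ under $(H_2)$. By that proposition, $g^2$ is small, and $\mathcal G$ is small if and only if $G$ is. Proposition~\ref{pflat} provides, for each $\ep$, a number $R$ such that
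\[
\{G>\ep\}\subset\NN_{1/R}\cup\{A_R(g^2)>1/R\},\qquad\NN_\ep\subset\{A_R(G^2+g^2)>1/R\}.
\]
The claim follows from Step 1.

\emph{Step} 3. Part (i) is now immediate.

In part (ii), Step 2 shows that the condition $\langle\mathcal G\rangle=0$ depends only on $\Omega$. We may therefore test it on $\mathcal G=|\QQ|$ for a large solution of $\Delta u=u^2$. By \eqref{dim}, it holds if and only if $\overline{\dim}_M\,\partial\Omega=N-1$.

In part (iii), if every $\NN_\ep$ is a Carleson set, then $\partial\Omega$ is uniformly rectifiable by Lemma~\ref{lur}. Conversely, if $\partial\Omega$ is uniformly rectifiable, then Lemma~\ref{lD}(ii) gives a smooth distance for which $e^2$ is small. By Proposition~\ref{pflat}(iii), $\NN_\ep\subset\{A_R(e^2+g^2)>1/R\}$ for a suitable $R$, and this set is negligible by Step 1.\qed

\end{document}
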